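\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Hs}[2]{\widetilde H^{#1}(#2)}
\newcommand{\Es}{\mathcal E}
\newcommand{\gap}{\Gamma}
\newcommand{\gs}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt}

\title[A fractional gap inequality for thin convex domains]
{A fundamental gap inequality for the restricted fractional Laplacian on thin planar convex domains}
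\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gap_s$ be the fundamental gap of the restricted fractional Laplacian, and let $G_s(\theta)$ be its infimum over planar convex domains of diameter one and area $\theta$. R.~Chen recently found the leading term of $G_s(\theta)$ as $\theta\downarrow0$. We prove an exact comparison with the rectangle $R_{1,\theta}$ of sides $1$ and $\theta$. There is $s_0<1/2$ such that, for $s_0<s<1$ and all sufficiently small $\theta$,
\[
\Bigl(1+\frac{1-s}{7}\,\theta^2\Bigr)\gap_s(R_{1,\theta})\le G_s(\theta)\le(1+2\theta^2)\,\gap_s(R_{1,\theta}).
\]
We also prove that constants are the only convex potentials minimizing the gap of $(-\Delta)^t+V$ on an interval when $t$ is close to $1$. This answers a question of Chen in that range. For the remaining exponents we prove local versions of both results.
\end{abstract}

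\maketitle

\section{Introduction and main results}

For $0<s\le1$ and a bounded open set $U\subset\R^d$, let $\Hs sU$ consist of the functions in $H^s(\R^d)$ that vanish almost everywhere outside $U$. We write $\lambda_{k,s}(U)$ for the eigenvalues of the form
\[
\Es_s[u]=\int_{\R^d}|\xi|^{2s}|\widehat u(\xi)|^2\dd\xi,\qquad u\in\Hs sU,
\]
and put $\gap_s(U)=\lambda_{2,s}(U)-\lambda_{1,s}(U)$. For a potential $V$ on an interval $J$, the corresponding quantities for $\Es_t[u]+\int_JV|u|^2$ are $\lambda_{k,t}(J,V)$ and $\gap_t(J,V)$. Convex potentials are finite on $J$ but may be unbounded. Throughout, $I=(-1/2,1/2)$ and $R_{L,h}=LI\times hI$. Our subject is
\[
G_s(\theta)=\inf\bigl\{\gap_s(\Omega):\Omega\subset\R^2\text{ open and convex},\ \operatorname{diam}\Omega=1,\ |\Omega|=\theta\bigr\}.
\]

\subsection{Earlier work}

Lavine \cite{Lavine} proved that $\gap_1(I,V)\ge\gap_1(I,0)=3\pi^2$ for convex $V$. Andrews and Clutterbuck \cite{AC} proved that $\gap_1(\Omega)\ge3\pi^2/D^2$ for convex domains of diameter $D$; see \cite{ABF} for a quantitative form. In the plane their inequality can be written as
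\begin{equation}\label{eq:comparison}
\gap_s(\Omega)\ge\gap_s\bigl(R_{D,|\Omega|/D}\bigr)
\end{equation}
with $s=1$. For $s<1$ the gap of a rectangle tends to zero with its width, so \eqref{eq:comparison} is a natural candidate for a fractional gap inequality. Bounds up to constant factors were obtained in \cite{BK,DK} for doubly symmetric domains and in \cite{Kaleta} for symmetric single-well potentials.

The closest result is due to Chen \cite{Chen}. Put
\[
\sigma=\min\{s+\tfrac12,1\},\qquad
\rho(h)=\begin{cases}h^{2\sigma},&s\ne\frac12,\\ h^2\log(1/h),&s=\frac12,\end{cases}
\qquad f(h)=h^{-2s}\rho(h),
\]
and let $\gs_t$ be the infimum of $\gap_t(I,V)$ over convex $V$. By \cite[Theorems~1.1 and~1.4]{Chen}, there is an explicit $a_s>0$ such that, as $\theta\downarrow0$,
\begin{equation}\label{eq:chen}
G_s(\theta)\sim a_s\gs_\sigma f(\theta),\qquad
\gap_s(R_{1,\theta})\sim a_s\gap_\sigma(I,0)f(\theta).
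\end{equation}
For $s\ge1/2$ this gives \eqref{eq:comparison} up to a factor $1+o(1)$, with no rate. For $s<1/2$ even that depends on whether $\gs_t=\gap_t(I,0)$, a question left open in \cite[Remark~1.6]{Chen} for every $t\in(1/2,1)$.

Two classical tools are unavailable here. A second eigenfunction of a fractional Schr\"odinger operator on an interval can change sign twice \cite{AndrewsChen}, and ground states of thin convex domains need not be log-concave \cite{DFGP}.

\subsection{Exact comparison with rectangles}

Our main theorem proves \eqref{eq:comparison} itself for thin domains. It also replaces the relative error $o(1)$ by one of exact order $\theta^2$.

\begin{theorem}\label{thm:main}
There is $s_0\in[0,1/2)$ with the following property. For every $s\in(s_0,1)$ there is $\theta_s>0$ such that
\begin{equation}\label{eq:main}
\Bigl(1+\frac{1-s}{7}\,\theta^2\Bigr)\gap_s(R_{1,\theta})\le G_s(\theta)\le(1+2\theta^2)\,\gap_s(R_{1,\theta}),
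\qquad 0<\theta\le\theta_s.
\end{equation}
In particular, \eqref{eq:comparison} holds strictly for every planar convex domain with $|\Omega|\le\theta_sD^2$.
\end{theorem}

The passage below $s=1/2$ rests on a fractional version of Lavine's theorem. Define
\[
\mathcal T=\bigl\{t\in(\tfrac12,1]:\gap_t(I,V)>\gap_t(I,0)\text{ for every nonconstant convex }V\bigr\}.
\]

\begin{theorem}\label{thm:interval}
\begin{enumerate}
\item The set $\mathcal T$ is relatively open in $(1/2,1]$ and contains $1$. Hence it contains an interval $(t_0,1]$ with $1/2\le t_0<1$.
\item For every $t\in(1/2,1)$ there is $\delta>0$ such that $\gap_t(I,V)>\gap_t(I,0)$ for every nonconstant convex $V$ with $\lambda_{1,t}(I,V)-\inf V\le\lambda_{1,t}(I,0)+\delta$.
\end{enumerate}
\end{theorem}

We prove \eqref{eq:main} whenever $\sigma\in\mathcal T$, so one can take $s_0=t_0-1/2$. For $s_0<s<1/2$ the coefficient left undetermined in \eqref{eq:chen} is therefore $a_s\gap_{s+1/2}(I,0)$.

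For arbitrary $s$ the comparison holds near the rectangle. Note that a convex domain of diameter one and minimal width $w$ lies in a copy of $R_{1,w}$.

\begin{theorem}\label{thm:local}
For every $s\in(0,1)$ there is $\delta>0$ with the following property. If a planar convex domain $\Omega$ has diameter one, area $\theta\le\delta$ and minimal width $w$, and if
\begin{equation}\label{eq:near}
\lambda_{1,s}(\Omega)\le\lambda_{1,s}(R_{1,w})+\delta\,\gap_s(R_{1,w}),
\end{equation}
then $\gap_s(\Omega)\ge\bigl(1+\frac{1-s}7\theta^2\bigr)\gap_s(R_{1,\theta})$.
\end{theorem}

\subsection{The method and its limits}

Following the plan of Lavine's proof, we deform a nearly optimal domain into a trapezoid and then into a rectangle without increasing the gap. Convergence of eigenvalues cannot decide the sign of these changes, which may be far smaller than the errors in \eqref{eq:chen}. We use two further arguments. Near the ends of the domain, a nonlocal maximum principle shows that the first two eigenfunctions satisfy $|u_2|\ge u_1$ pointwise, so enlarging the domain there lowers the gap. The remaining deformation is Lipschitz. Along it the normalized gaps are holomorphic and uniformly bounded, so their derivatives converge to those of the one-dimensional problem.

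The numbers $s_0$ and $\theta_s$ come from compactness and are not explicit. We have not proved that $\mathcal T=(1/2,1]$, which would give $s_0=0$. This is essentially the only obstacle: by \eqref{eq:chen}, inequality \eqref{eq:main} in turn implies $\gs_\sigma=\gap_\sigma(I,0)$.

Section~\ref{sec:prelim} contains the results taken from \cite{Chen} and an analysis of the interval without potential. Section~\ref{sec:tools} provides the two comparison principles. They are applied to intervals in Section~\ref{sec:1d} and to planar domains in Section~\ref{sec:2d}.

\section{Preliminary spectral results}\label{sec:prelim}

For $0<r<1$ we use the Gagliardo representation of $\Es_r$, with kernel $k(Y)=c_{d,r}|Y|^{-d-2r}$. It gives
\begin{equation}\label{eq:disjoint}
\Es_r(u,\phi)=-\iint u(Y')\phi(Y)k(Y-Y')\dd Y'\dd Y\qquad\text{if }u\phi=0\text{ a.e.}
\end{equation}
We write $v_\pm=\max\{\pm v,0\}$. Eigenfunctions are real and $L^2$-normalized, and first eigenfunctions are positive. For perturbation theory and monotone convergence of forms we refer to \cite{Kato}.

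\subsection{Collapsing strips}

Fix $0<s<1$. Let $\Lambda=\lambda_{1,s}(I)$, with eigenfunction $q$, and set $\omega=2\sigma-2s=\min\{1,2-2s\}$. For an open set $K\subset\R^2$, let $\nu_k(K,h)$ be the eigenvalues of
\[
\mathfrak a_h[u]=\iint(\zeta^2+h^2\xi^2)^s|\widehat u(\xi,\zeta)|^2\dd\xi\dd\zeta,\qquad u\in\Hs sK.
\]
The domain $\{(x,hz):(x,z)\in K\}$ then has eigenvalues $h^{-2s}\nu_k(K,h)$. By \cite[Theorem~1.1]{Chen}, for every bounded interval $J$,
\begin{equation}\label{eq:rect}
\nu_k(J\times I,h)=\Lambda+\bigl(a_s\lambda_{k,\sigma}(J,0)+o(1)\bigr)\rho(h),\qquad h\downarrow0.
\end{equation}

\begin{lemma}[Chen]\label{lem:strip}
Let $h_j\to0$, $\rho_j=\rho(h_j)$, and
\begin{equation}\label{eq:K}
K_j=\bigl\{(x,z):x\in I_j,\ -\tfrac12+\rho_jA_j(x)<z<\tfrac12-\rho_jB_j(x)\bigr\}.
\end{equation}
Here $I_j\subset I$ are open intervals with $|I_j|\to1$, and $A_j,B_j$ are convex functions converging locally uniformly on $I$. Put $V=(2s\Lambda/a_s)\lim(A_j+B_j)$.
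\begin{enumerate}
\item For each $k$, $\nu_k(K_j,h_j)=\Lambda+(a_s\lambda_{k,\sigma}(I,V)+o(1))\rho_j$.
\item Let $u_j\in\Hs s{K_j}$ be normalized, with $\mathfrak a_{h_j}[u_j]\le\Lambda+(a_s\mu+o(1))\rho_j$. Then a subsequence converges in $L^2(\R^2)$ to $\phi(x)q(z)$, where $\phi\in\Hs\sigma I$ and $\Es_\sigma[\phi]+\int V\phi^2\le\mu$. Moreover, with $\mathcal F_x$ the Fourier transform in $x$,
\begin{equation}\label{eq:band}
\int_\R\rho\bigl(\min\{h_j|\xi|,e^{-2}\}\bigr)\,\|\mathcal F_xu_j(\xi,\cdot)\|_{L^2_z}^2\dd\xi\le C\rho_j.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $A_j$ and $B_j$ are uniformly bounded below. So $K_j$ lies in a horizontal strip of height $H_j=1+M\rho_j$ for some $M\ge0$. Apply \cite[Theorem~3.1 and Corollary~3.2]{Chen}. The potentials there converge to $2s\Lambda M+a_sV$, locally uniformly on $I$ and hence in the epigraphical sense \cite[Theorem~7.17]{RW}. The subtracted constant is $\Lambda H_j^{-2s}=\Lambda-(2s\Lambda M+o(1))\rho_j$. This gives everything except \eqref{eq:band}.

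By \cite[Lemma~2.1]{Chen}, the first transverse band $\mathcal B$ is nondecreasing and satisfies $\mathcal B(\kappa)\ge\Lambda+c\rho(\min\{\kappa,e^{-2}\})$. By its definition,
$H_j^{2s}\mathfrak a_{h_j}[u_j]\ge\int\mathcal B(H_jh_j|\xi|)\|\mathcal F_xu_j(\xi,\cdot)\|^2\dd\xi$.
Now \eqref{eq:band} follows.
\end{proof}

The next statement combines Theorems~3.1 and~4.1 and Corollary~3.2 of \cite{Chen}, as in Steps~1--2 of \cite[Section~5.2]{Chen}.

\begin{lemma}[Chen]\label{lem:compact}
Let $\Omega_j$ be convex domains of diameter one, area $\theta_j\to0$ and minimal width $w_j$, with $\gap_s(\Omega_j)=O(f(\theta_j))$. After rigid motions and passage to a subsequence, $\Omega_j\subset\R\times(0,w_j)$ and $w_j/\theta_j\to H\in[1,2]$. Furthermore, there are an open interval $J$ with $0<|J|\le1$ and a convex $V$ on $J$ with $\inf V=0$ such that
\[
\frac{\lambda_{k,s}(\Omega_j)-\Lambda w_j^{-2s}}{a_sf(w_j)}\to\lambda_{k,\sigma}(J,V),\qquad
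\frac{\Lambda(\ell_j^{-2s}-w_j^{-2s})}{a_sf(w_j)}\to V\quad\text{locally uniformly on }J.
\]
Here $\ell_j(x)$ is the length of the vertical section of $\Omega_j$ over $x$.
\end{lemma}

\subsection{Varying the order}

We extend convex potentials to lower semicontinuous functions on $\R$ that equal $+\infty$ outside the closure of their interval. A sequence of nonnegative such functions vanishing at the origin has an epi-convergent subsequence, and the convergence is locally uniform in the interior of the set where the limit is finite \cite[Lemma~2.4]{Chen}.

\begin{lemma}\label{lem:order}
Let $t_j\to t$ in $(1/2,1]$. Let $V_j\ge0$ be convex potentials on intervals $J_j$, with sublevel sets bounded uniformly in $j$, which epi-converge to a proper function $V$. Let $J$ be the interior of $\{V<\infty\}$. If $J=\varnothing$, then $\lambda_{1,t_j}(J_j,V_j)\to\infty$. Otherwise $\lambda_{k,t_j}(J_j,V_j)\to\lambda_{k,t}(J,V)$ for every $k$.
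\end{lemma}

\begin{proof}
For $t_j=t$ this is \cite[Proposition~2.7]{Chen}. The kinetic term enters its proof in three places. Compactness uses a bound in a fixed Sobolev space, which follows from $|\xi|\le1+|\xi|^{2t_j}$. The lower limit uses $\Es_t[u]\le\liminf\Es_{t_j}[u_j]$ for $u_j\to u$ in $L^2$, which is Fatou's lemma. Recovery sequences use $\Es_{t_j}[\phi]\to\Es_t[\phi]$ for $\phi\in C_c^\infty$, which follows by dominated convergence. The rest is unchanged.
\end{proof}

\subsection{The first two eigenfunctions of an interval}

Fix $1/2<t\le1$, and let $(\lambda_k,\psi_k)$ be the eigenpairs of $\Es_t$ on $I$. We use the following known facts, which are explicit for $t=1$.

The eigenvalues are simple \cite{FGMP}, and $\psi_2$ is odd \cite{Kwasnicki,FFTW}. We may take $\psi_2\ge0$ on $(0,1/2)$, since a sign change there would make the energy of $\operatorname{sgn}(x)|\psi_2|$ smaller. The even function $\psi_1$ is strictly concave; see \cite[Corollary~1.2]{DFGP}, and \cite{AJ} for an earlier proof of concavity. Eigenfunctions, also in the presence of an affine potential, are smooth in $I$ with derivative $O((1/2-|x|)^{t-1})$. Finally, $\psi_k(x)/(1/2-x)^t$ has a limit at $1/2$, whose square is $c_t\lambda_k$ with $c_t>0$ by the Pohozaev identity \cite[Theorems~1.1 and~1.4]{RS}. Hence $\varphi=\psi_2/\psi_1$ is continuous on $[0,1/2]$, with
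\begin{equation}\label{eq:boundary}
\varphi(0)=0,\qquad\varphi(1/2)=(\lambda_2/\lambda_1)^{1/2}>1.
\end{equation}

\begin{proposition}\label{prop:zero}
\begin{enumerate}
\item If $W\in C(\overline I)$ is convex and not affine, then $\int W(\psi_2^2-\psi_1^2)>0$.
\item The function $\gamma\mapsto\gap_t(I,\gamma x)$ has a positive second derivative at $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1. The set $\{\varphi\ge1\}$ is an interval $[x_*,1/2]$.}
For $t=1$ we have $\varphi=2\sin\pi x$, so let $t<1$. Let $\mathcal D$ be the set of $x\in(0,1/2)$ such that $\varphi(x)<1$ and $\varphi(y)>\varphi(x)$ for some $y\in(0,x)$. It suffices to show that $\mathcal D$ is empty. Suppose it is not, and put $c=\inf_{\mathcal D}\varphi\in[0,1)$.

For $x,y$ as above, the minimum of $\varphi$ on $[y,1/2]$ is attained at a critical point belonging to $\mathcal D$. Passing to a limit, we find $y_1\in[0,1/2)$ with $\varphi(y_1)=c$ and $\varphi'(y_1)=0$. Let $y_0\in[0,y_1]$ be the first point where $\varphi=c$. By the definition of $c$, the function $v=\psi_2-c\psi_1$ is nonpositive to the left of $y_0$ and nonnegative to its right. Also $v(y_1)=v'(y_1)=0$. Write
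\[
v=w_L+w_R-v_-,\qquad w_L=v\one_{(y_0,y_1)},\qquad w_R=v\one_{(y_1,1/2)}\not\equiv0.
\]
Put $g_i=((-\Delta)^t-\lambda_2)w_i$ and $F=c(\lambda_2-\lambda_1)\psi_1-k*v_-$. The function $F$ is strictly concave on $(y_0,1/2)$, because $\psi_1$ is concave, $k$ is strictly convex on $(0,\infty)$, and $v_-\not\equiv0$. The eigenvalue equations give
\begin{equation}\label{eq:pieces}
g_L=F+k*w_R\ \text{ on }(y_0,y_1),\qquad g_R=F+k*w_L\ \text{ on }(y_1,1/2).
\end{equation}
Both pieces are $C^{1,1}$ near $y_1$. Thus $g_R$ is bounded on $I$ and $w_R\in W^{1,1}(\R)$, while $w_L$ is Lipschitz and $g_L=O(|x-y_0|^{1-2t})$ is integrable on $I$.

We now use a translation version of the Cauchy--Schwarz argument in \cite[Section~1]{RS}. Let $\mathcal Q=\Es_t-\lambda_2\langle\cdot,\cdot\rangle$. If $w^\eps$ is a translate of $w\in H^t(\R)$ by a distance $\eps$, then
\[
\mathcal Q(w,w^\eps-w)=-\tfrac12\mathcal Q[w^\eps-w]\le\tfrac12\lambda_2\|w^\eps-w\|_2^2=O(\eps^{2t})=o(\eps).
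\]
Translating $w_R$ to the left and $w_L$ to the right gives $\int g_Rw_R'\le0\le\int g_Lw_L'$. Integrate by parts and insert \eqref{eq:pieces}. Since $k*w_L$ is nonincreasing to the right of $y_1$ and $k*w_R$ is increasing to its left, we obtain
\begin{equation}\label{eq:forces}
\int F'w_L\le0\le\int F'w_R.
\end{equation}
If $w_L\not\equiv0$, this contradicts the strict concavity of $F$. If $w_L\equiv0$, then $v\le0$ to the left of $y_1$ and $v\ge0$ to its right, so $v''(y_1)=0$. Then $w_R$ is $C^{2,1}$ and $g_R$ is $C^1$ near $y_1$. To the left of $y_1$ the function $g_R=-k*w_R$ decreases, whence $F'(y_1+)=g_R'(y_1)\le0$. So $F'<0$ on $(y_1,1/2)$, again contradicting \eqref{eq:forces}.

\step{Step 2. Convex perturbations.}
The function $E(x)=W(x)+W(-x)$ is convex, nondecreasing and nonconstant on $[0,1/2]$. We have
\[
\int_IW(\psi_2^2-\psi_1^2)=\int_0^{1/2}\bigl(E-E(x_*)\bigr)(\varphi^2-1)\psi_1^2 .
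\]
The integrand is nonnegative by Step~1, and positive near $1/2$ by \eqref{eq:boundary}. This proves (i).

\step{Step 3. Linear perturbations.}
The M\"obius map $M_\eps(x)=(x+\eps/4)/(1+\eps x)$ preserves $I$ and has inverse $M_{-\eps}$. By the covariance of $(-\Delta)^t$ under affine maps and the Kelvin transform \cite{BZ}, the operator $U_\eps u=(M_\eps')^{1/2-t}\,u\circ M_\eps$ preserves $\Es_t$ on $\Hs tI$. If $(\lambda,u)$ is an eigenpair for the potential $\gamma x$, then
$\int(\lambda-\gamma x)u\,U_\eps u=\Es_t(u,U_\eps u)$
is therefore even in $\eps$. Differentiation at $\eps=0$ gives
$\int(\lambda-\gamma x)u\bigl((\frac14-x^2)u'+(2t-1)xu\bigr)=0$, that is,
\begin{equation}\label{eq:moebius}
4t\lambda\int xu^2=\gamma\Bigl((4t+1)\int x^2u^2-\frac14\Bigr).
\end{equation}
For $t=1$ this is the commutator identity of \cite{Lavine}.

Let $\lambda_k(\gamma)=\lambda_{k,t}(I,\gamma x)$. Its derivative is $\int xu^2$, so
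\[
4t\lambda_k\lambda_k''(0)=(4t+1)\int x^2\psi_k^2-\frac14.
\]
By (i) and the concavity of $\lambda_1(\gamma)$, we get $\lambda_2\lambda_2''(0)>\lambda_1\lambda_1''(0)\ge\lambda_2\lambda_1''(0)$. This proves (ii).
\end{proof}

\section{Two comparison principles}\label{sec:tools}

\subsection{A maximum principle for the ends}

In the next lemma, $X$ and $X'$ denote the first coordinates of $Y,Y'\in\R^d$.

\begin{lemma}\label{lem:mp}
Let $0<r<1$, let $U\subset\R^d$ be bounded and open, and let $0\le P\in L^\infty(U)$. Suppose that $v\in\Hs rU$ satisfies
\begin{equation}\label{eq:super}
\Es_r(v,\phi)\ge\int(\lambda-P)v\phi\qquad\text{for all }0\le\phi\in\Hs rU.
\end{equation}
Assume, for some $X_1<X_2$, that
\begin{enumerate}
\item $v\ge0$ on $\{X_1\le X\le X_2\}$;
\item $\int_{\{X'<X_1\}}v(Y')|Y-Y'|^{-d-2r}\dd Y'\ge0$ for all $Y\in U$ with $X\ge X_2$;
\item $\lambda_{1,r}(U\cap\{X>X_1\})>\lambda$.
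\end{enumerate}
Then $v\ge0$ on $\{X\ge X_1\}$.
\end{lemma}

\begin{proof}
By (i), $\phi=v_-\one_{\{X>X_1\}}$ is the product of $v_-$ and a smooth cutoff, so it is admissible. We have $(v+\phi)\phi=0$ and $v+\phi\ge v\one_{\{X<X_1\}}$. Hence $\Es_r(v+\phi,\phi)\le0$ by \eqref{eq:disjoint} and (ii). It follows that $\Es_r[\phi]\le-\Es_r(v,\phi)\le\lambda\|\phi\|_2^2$, and (iii) forces $\phi=0$.
\end{proof}

If $u_1,u_2$ are the first two eigenfunctions of $(-\Delta)^r+P$ and $m\ge0$, then $v=u_2-mu_1$ satisfies \eqref{eq:super} with $\lambda$ equal to the second eigenvalue.

We next fix the end regions. Let $1/2<t\le1$ and $p>1+t$. Choose $m$ with $1<m<\varphi(1/2)$ and set $\psi=\psi_2-m\psi_1$. Then $\psi(y)\ge c(1/2-y)^t$ near $1/2$. For $x_1$ sufficiently close to $1/2$,
\begin{equation}\label{eq:ends}
\begin{gathered}
\psi>0\ \text{ on }[x_1,\tfrac12),\qquad
\int_{-1/2}^{x_1}\frac{\psi(y)}{(x-y)^p}\dd y>0\ \text{ for }x_1<x\le\tfrac12,\\
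\lambda_{1,t}\bigl((x_1,\tfrac12),0\bigr)>\lambda_{2,t}(I,0).
\end{gathered}
\end{equation}
Indeed, put $\delta=1/2-x_1$. The interval $(x_1-\delta,x_1)$ contributes at least $c\delta^{1+t-p}$ to the integral, while the negative contribution stays bounded as $\delta\to0$. The last inequality follows by scaling. Fix such an $x_1$, and fix $x_2\in(x_1,1/2)$.

For a convex function $V$, let $\widetilde V$ agree with $V$ on $[-x_1,x_1]$ and continue to $\overline I$ along supporting lines at $\pm x_1$. Then $\widetilde V$ is convex and $\widetilde V\le V$. If $V_j\to0$ locally uniformly on $I$, then $\widetilde V_j\to0$ in the Lipschitz norm. If $V\ge0$ vanishes somewhere in $(-x_1,x_1)$, then
\begin{equation}\label{eq:lip}
\widetilde V\ge0,\qquad\max\widetilde V\ge(\tfrac12-x_1)\operatorname{Lip}\widetilde V.
\end{equation}

\subsection{Holomorphic families of gaps}

\begin{lemma}\label{lem:vitali}
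Let $1/2<t\le1$, and let $W\in C(\overline I)$ be convex and not affine. Let $g_j(\gamma,\eps)$ be holomorphic and uniformly bounded on a fixed bidisc centered at $0\in\mathbb C^2$, and real at real points. Suppose that $g_j(\cdot,0)$ is even and that $g_j(\gamma,\eps)\to\gap_t(I,\gamma x+\eps W)$ for real $\gamma$ and $\eps\ge0$. Then there is $c>0$ such that, for large $j$,
\[
g_j(\gamma,\eps)\ge g_j(0,0)+c(\gamma^2+\eps),\qquad -c\le\gamma\le c,\quad0\le\eps\le c.
\]
\end{lemma}

\begin{proof}
A nonempty open subset of $\R^2$ is a uniqueness set for holomorphic functions. By Montel's theorem, $g_j$ and its derivatives therefore converge locally uniformly. By Proposition~\ref{prop:zero}, the limit $g$ satisfies $\partial_\eps g(0,0)=\int W(\psi_2^2-\psi_1^2)>0$ and $\partial_\gamma^2g(0,0)>0$. So, for large $j$, the derivatives $\partial_\eps g_j$ and $\partial_\gamma^2g_j$ have a common positive lower bound on a fixed real neighborhood of $0$. Since $\partial_\gamma g_j(0,0)=0$, the claim follows by integration.
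\end{proof}

\section{Convex potentials on an interval}\label{sec:1d}

\begin{proposition}\label{prop:1d}
Let $t_j\in(1/2,1)$ converge to $t\in(1/2,1]$. Let $V_j$ be nonconstant convex potentials tending to zero locally uniformly on $I$. Then $\gap_{t_j}(I,V_j)>\gap_{t_j}(I,0)$ for all large $j$.
\end{proposition}

\begin{proof}
It suffices to prove the assertion along a subsequence of any given subsequence. Choose $m,x_1,x_2$ as in \eqref{eq:ends}, with $p=1+2t$. After adding constants that tend to zero, we may assume $\widetilde V_j\ge0$.

\step{Step 1. The ends.}
For $\tau\ge0$ put $P_{j,\tau}=\widetilde V_j+\min\{V_j-\widetilde V_j,\tau\}$. This potential lies between $\widetilde V_j$ and $V_j$. By Lemma~\ref{lem:order}, $\lambda_{k,t_j}(I,P_{j,\tau})\to\lambda_{k,t}(I,0)$ uniformly in $\tau$. In particular, the first two eigenvalues are simple for large $j$. We claim that, for large $j$ and all $\tau$, their eigenfunctions satisfy
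\begin{equation}\label{eq:dominate}
|u_2|\ge mu_1\qquad\text{on }\{|x|\ge x_1\}.
\end{equation}

It is enough to check this along an arbitrary sequence $\tau=\tau_j$. The eigenfunctions are bounded in $H^r(\R)$ for some $r>1/2$, so they are precompact in $C(\overline I)$. Any limits $\phi_1,\phi_2$ are orthonormal and satisfy $\Es_t[\phi_k]\le\lambda_{k,t}(I,0)$. Hence, with a suitable sign of $u_2$, we have $u_k\to\psi_k$ uniformly. By \eqref{eq:ends}, Lemma~\ref{lem:mp} applies to $u_2-mu_1$ for large $j$, with $X_i=x_i$. This gives \eqref{eq:dominate} on the right, and reflection gives it on the left.

The Lipschitz function $\tau\mapsto\gap_{t_j}(I,P_{j,\tau})$ has right derivative
\[
\int_{\{V_j-\widetilde V_j>\tau\}}(u_2^2-u_1^2)\ge(m^2-1)\int_{\{V_j-\widetilde V_j>\tau\}}u_1^2.
\]
Letting $\tau\to\infty$ and using monotone convergence of forms, we obtain $\gap_{t_j}(I,V_j)\ge\gap_{t_j}(I,\widetilde V_j)$. The inequality is strict unless $V_j=\widetilde V_j$.

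\step{Step 2. The Lipschitz part.}
Subtracting a supporting line at $0$, write $\widetilde V_j=\widetilde V_j(0)+\gamma_jx+\eps_jW_j$. Here $\gamma_j\to0$, $0\le\eps_j\to0$, and $W_j\ge0$ is convex with $W_j(0)=0$ and $\operatorname{Lip}W_j=1$. If $\eps_j=0$, we take $W_j=|x|$. Along a subsequence $W_j\to W$ uniformly. By \eqref{eq:lip}, $W\not\equiv0$, so $W$ is not affine.

The first three eigenvalues $\lambda_{k,t_j}(I,0)$ are uniformly separated. Hence $\gap_{t_j}(I,\gamma x+\eps W_j)$ extends to a uniformly bounded family of holomorphic functions on a fixed bidisc. Lemma~\ref{lem:vitali} gives $\gap_{t_j}(I,\widetilde V_j)\ge\gap_{t_j}(I,0)$, strictly unless $\widetilde V_j$ is constant. As $V_j$ is not constant, one of the two inequalities is strict.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:interval}}]
\step{Step 1. The local operator.}
That $1\in\mathcal T$ is Lavine's theorem. We recall his argument for the equality case, since our potentials may be unbounded. By \cite[Lemma~2.9]{Chen}, $\gap_1(I,V)\ge3\pi^2$ for all convex $V$. Suppose equality holds, and let $u_1,u_2$ be the eigenfunctions.

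The Wronskian $u_1u_2'-u_2u_1'$ has derivative $-3\pi^2u_1u_2$. By Hardy's inequality it is integrable against $1/(1/2-|x|)$, so its limits at the endpoints are zero. As $u_2$ has exactly one zero, $u_2/u_1$ is strictly monotone. Thus $n=u_2^2-u_1^2$ is negative on an interval and positive outside its closure. Minimality under linear perturbations gives $\int xn=0$. So $N(y)=\int(x-y)_+n(x)\dd x$ vanishes with its derivative at both endpoints. Since $N''=n$, it follows that $N>0$ on $I$.

If $V$ were not affine, we could choose a bounded convex $W$ such that $W''$ is a nonzero restriction of the measure $V''$ to a compact set. Then $V-\eps W$ is convex for $0\le\eps\le1$, and its gap has derivative $-\int N\,W''<0$ at $\eps=0$. This is impossible, so $V=\gamma x$ up to a constant. Subtracting the identities \eqref{eq:moebius} for $u_2$ and $u_1$ gives $12\pi^2\int xu_1^2=10\gamma\int N$. On the other hand, $\gamma\int xu_1^2\le0$, because $\lambda_{1,1}(I,\gamma x)$ is even and concave in $\gamma$. Hence $\gamma=0$.

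\step{Step 2. Openness.}
Suppose that $t_j\to t\in\mathcal T$ and $t_j\notin\mathcal T$; in particular $t_j<1$. Choose nonconstant convex $V_j$ with $\gap_{t_j}(I,V_j)\le\gap_{t_j}(I,0)$ and $\min_{\overline I}V_j=V_j(y_j)=0$.

We first show that $e_j=\lambda_{1,t_j}(I,V_j)$ is bounded, by the rescaling argument of \cite[Proposition~1.2]{Chen}. If $e_j\to\infty$ along a subsequence, the potentials $e_j^{-1}V_j(y_j+e_j^{-1/(2t_j)}y)$ have first eigenvalue $1$ and second eigenvalue tending to $1$. Their sublevel sets at height $1/2$ have bounded length, since otherwise a dilated test function would have energy less than $1$. By convexity, all sublevel sets are bounded uniformly in $j$. Lemma~\ref{lem:order} then produces a limit whose first eigenvalue is multiple, contrary to \cite[Corollary~2.8]{Chen}.

Thus a subsequence of $V_j$ epi-converges to a convex potential $V$ on a nonempty interval $J\subset I$, with $\inf V=0$ and $\gap_t(J,V)\le\gap_t(I,0)$. Since $t\in\mathcal T$, scaling gives $\gap_t(J,V)\ge|J|^{-2t}\gap_t(I,0)$, strictly unless $V$ is constant. So $J=I$ and $V=0$. This contradicts Proposition~\ref{prop:1d} and proves (i).

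\step{Step 3. Local minimality.}
If (ii) fails, there are nonconstant convex $V_j$ with $\inf V_j=0$, $\gap_t(I,V_j)\le\gap_t(I,0)$ and $\lambda_{1,t}(I,V_j)\to\lambda_{1,t}(I,0)$. A subsequential limit satisfies $\lambda_{1,t}(J,V)=\lambda_{1,t}(I,0)$, with $J\subset I$ and $V\ge0$. Its ground state must be $\psi_1$, so $J=I$ and $V=0$. This again contradicts Proposition~\ref{prop:1d}.
\end{proof}

\section{Comparison of thin convex domains with rectangles}\label{sec:2d}

In this section $s\in(0,1)$ is fixed.

\subsection{Nearly rectangular strips}

\begin{proposition}\label{prop:2d}
Let $K_j$ be as in Lemma~\ref{lem:strip}, with $A_j=\gamma_jx+\alpha_j$ and $B_j=\gamma_jx+\beta_j$. Suppose that $\gamma_j\to0$ and that $\alpha_j,\beta_j\ge0$ tend to zero locally uniformly on $I$. Suppose also that each of $\alpha_j,\beta_j$ vanishes at a point tending to $0$. Then, for all large $j$,
\[
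\nu_2(K_j,h_j)-\nu_1(K_j,h_j)\ge\nu_2(I\times I,h_j)-\nu_1(I\times I,h_j).
\]
\end{proposition}

\begin{proof}
As before, we may pass to subsequences. Choose $m,x_1,x_2$ as in \eqref{eq:ends}, with $t=\sigma$ and $p=2+2s$. Let $\widetilde K_j$ be the strip obtained by replacing $I_j,\alpha_j,\beta_j$ with $I,\widetilde\alpha_j,\widetilde\beta_j$. Then $K_j\subset\widetilde K_j$ and $\widetilde K_j\setminus K_j\subset\{|x|\ge x_1\}$. Steps~1--4 compare $K_j$ with $\widetilde K_j$, and Step~5 compares $\widetilde K_j$ with the square.

\step{Step 1. Penalization.}
For $\tau\ge0$ consider the form
\[
\mathfrak a_{h_j}[u]+\tau\int_{\widetilde K_j\setminus K_j}|u|^2,\qquad u\in\Hs s{\widetilde K_j}.
\]
Its eigenvalues $\nu_{k,j}(\tau)$ increase from $\nu_k(\widetilde K_j,h_j)$ to $\nu_k(K_j,h_j)$ as $\tau$ runs from $0$ to $\infty$. By Lemma~\ref{lem:strip}, uniformly in $\tau$,
\begin{equation}\label{eq:sandwich}
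\nu_{k,j}(\tau)=\Lambda+\bigl(a_s\lambda_{k,\sigma}(I,0)+o(1)\bigr)\rho_j.
\end{equation}
So the first two are simple for large $j$, and their difference has $\tau$-derivative $\int_{\widetilde K_j\setminus K_j}(u_2^2-u_1^2)$. We shall prove that the eigenfunctions satisfy \eqref{eq:dominate} for large $j$ and all $\tau$. This will give
\begin{equation}\label{eq:stage1}
\nu_2(K_j,h_j)-\nu_1(K_j,h_j)\ge\nu_2(\widetilde K_j,h_j)-\nu_1(\widetilde K_j,h_j).
\end{equation}
Take any sequence $\tau_j$, with eigenfunctions $u_{k,j}$. By \eqref{eq:sandwich}, Lemma~\ref{lem:strip}(ii) and orthonormality, a suitable choice of signs gives $u_{k,j}\to\psi_kq$ in $L^2(\R^2)$ for $k=1,2$.

\step{Step 2. Convergence on the scale of the width.}
Split $u_{k,j}=u^\flat_j+u^\sharp_j$ according to whether $h_j|\xi|\le e^{-2}$ or not. By \eqref{eq:band},
\begin{equation}\label{eq:high}
\|u_j^\sharp\|_2^2\le C\rho_j=o(h_j).
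\end{equation}
For $1\le|\xi|\le e^{-2}/h$ we have $\rho(h|\xi|)\ge c|\xi|^{1+s}\rho(h)$. When $s=1/2$ this follows from $\log(1/h)\le(1+\log|\xi|)\log(1/(h|\xi|))$. Thus \eqref{eq:band} also gives
\[
\int(1+|\xi|)^{1+s}\|\mathcal F_xu_j^\flat(\xi,\cdot)\|_{L_z^2}^2\dd\xi\le C.
\]
Together with convergence in $L^2$ and the Cauchy--Schwarz inequality, this shows that $\mathcal F_xu_j^\flat\to\widehat\psi_kq$ in $L^1(\R_\xi;L^2_z)$. Therefore
\begin{equation}\label{eq:low}
\sup_x\|u_j^\flat(x,\cdot)-\psi_k(x)q\|_{L^2_z}\to0.
\end{equation}

Pass to the variables $Y=(X,z)=(x/h_j,z)$. The strip $\widetilde K_j$ becomes a domain $U_j\subset\{|z|<1\}$, and the operator becomes $\mathcal L_j=(-\Delta)^s+P_j$ with $0\le P_j\le\tau_j$. The eigenvalues $\nu_{k,j}=\nu_{k,j}(\tau_j)$ are unchanged. The function
\[
v_j(X,z)=(u_{2,j}-mu_{1,j})(h_jX,z)
\]
satisfies \eqref{eq:super} with $\lambda=\nu_{2,j}$. By \eqref{eq:high} and \eqref{eq:low},
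\begin{equation}\label{eq:cells}
v_j=\psi(h_jX)q(z)+e_j,\qquad
\sup_{X_0\in\R}\|e_j\|_{L^2((X_0-1,X_0+1)\times\R)}\to0,
\end{equation}
and $e_j$ vanishes for $|z|\ge1$.

\step{Step 3. Positivity over $[x_1,x_2]$.}
The operator $e^{-\mathcal L_j}$ preserves positivity. It is dominated by convolution with the stable density $p_1(Y)\le C(1+|Y|)^{-2-2s}$. Since $u_{1,j}\ge0$ and $\nu_{2,j}>\nu_{1,j}$, we have $e^{\nu_{2,j}}e^{-\mathcal L_j}v_j\le v_j$. Hence
\[
(v_j)_-\le C\,p_1*(v_j)_-\le C\,p_1*\bigl(\psi_-(h_j\,\cdot)\,q\bigr)+C\,p_1*|e_j|.
\]
The last term tends to zero uniformly, by \eqref{eq:cells} and summation over unit intervals in $X$. In particular, $(v_j)_-\le C_0$ with $C_0$ independent of $j$.

Choose a compact interval $J_0\subset\{\psi>0\}$ whose interior contains $[x_1,x_2]$, and put $S_j=\{h_jX\in J_0,\ |z|<1\}$. The support of $\psi_-(h_j\,\cdot)q$ is at distance at least $c/h_j$ from $S_j$. Using \eqref{eq:cells} once more, we obtain, for large $j$,
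\begin{equation}\label{eq:absorb}
\sup_{S_j}(v_j)_-=o(1),\qquad \inf_{S_j}\,k*(v_j)_+\ge c_0>0.
\end{equation}

We remove the negative part with a barrier, as in nondegeneracy arguments for obstacle problems. Let $\chi\ge0$ be smooth, with $\chi=0$ on $[x_1,x_2]$ and $\chi=C_0$ outside $J_0$. Put $\Phi_j(X,z)=\chi(h_jX)$, so that $|(-\Delta)^s\Phi_j|\le Ch_j^{2s}$. The function $\phi=((v_j)_--\Phi_j)_+$ belongs to $\Hs s{U_j}$ and vanishes outside $S_j\cap\{v_j<0\}$. The Gagliardo representation, \eqref{eq:disjoint}, \eqref{eq:super} and \eqref{eq:absorb} give
\begin{align*}
\Es_s[\phi]&\le\Es_s\bigl((v_j)_-,\phi\bigr)-\int\phi\,(-\Delta)^s\Phi_j\\
&=\Es_s\bigl((v_j)_+,\phi\bigr)-\Es_s(v_j,\phi)-\int\phi\,(-\Delta)^s\Phi_j\\
&\le\Bigl(-c_0+\nu_{2,j}\sup_{S_j}(v_j)_-+Ch_j^{2s}\Bigr)\int\phi.
\end{align*}
The bracket is negative for large $j$, so $\phi=0$. Thus $v_j\ge0$ on $\{x_1\le h_jX\le x_2\}$.

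\step{Step 4. Positivity up to the ends.}
We apply Lemma~\ref{lem:mp} with $X_i=x_i/h_j$. Hypothesis (i) was just proved. The integral in (ii), divided by $h_j^{1+2s}$, equals
\[
\iint_{\{y<x_1\}}\frac{(u_{2,j}-mu_{1,j})(y,z')}{\bigl((x-y)^2+h_j^2(z-z')^2\bigr)^{1+s}}\dd y\dd z',\qquad x=h_jX.
\]
Uniformly for $x\in[x_2,1/2]$ and $|z|<1$, it converges to $\|q\|_1\int_{-1/2}^{x_1}\psi(y)(x-y)^{-2-2s}\dd y$, which is positive by \eqref{eq:ends}.

For (iii), note that $\widetilde K_j\cap\{x>x_1\}$ lies in a rectangle with base $(x_1,1/2)$ and height $1+o(\rho_j)$. By \eqref{eq:rect} and scaling, its first eigenvalue is at least $\Lambda+(a_s\lambda_{1,\sigma}((x_1,1/2),0)+o(1))\rho_j$. This exceeds $\nu_{2,j}$, by \eqref{eq:ends} and \eqref{eq:sandwich}.

Hence $u_{2,j}\ge mu_{1,j}$ on $\{x\ge x_1\}$. The left end is treated by reflection, and \eqref{eq:stage1} follows.

\step{Step 5. The Lipschitz part.}
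Put $\eps_j=\max\{\operatorname{Lip}\widetilde\alpha_j,\operatorname{Lip}\widetilde\beta_j\}\to0$, and write $\widetilde\alpha_j=\eps_j\alpha_j^*$ and $\widetilde\beta_j=\eps_j\beta_j^*$. If $\eps_j=0$, take $\alpha_j^*=\beta_j^*=|x|$. Along a subsequence both functions converge uniformly. The sum $W$ of their limits is convex and nonnegative, and $W(0)=0$. By \eqref{eq:lip}, $W$ is not affine.

For complex $\gamma,\eps$ of modulus less than one, let $A=\gamma x+\eps\alpha_j^*$ and $B=\gamma x+\eps\beta_j^*$, continued by constants outside $I$. With $\eta(z)=\min\{1,(1/2-z)_+\}$, define
\[
\Psi(X,z)=\bigl(X,\ z+\rho_j\eta(z)A(h_jX)-\rho_j\eta(-z)B(h_jX)\bigr).
\]
Then $\operatorname{Lip}(\Psi-\mathrm{id})\le C\rho_j(|\gamma|+|\eps|)$. For real parameters and large $j$, the map $\Psi$ is a bi-Lipschitz homeomorphism of $\R^2$. It takes $Q_j=h_j^{-1}I\times I$ onto the strip \eqref{eq:K} over $I$ with boundary functions $A,B$, written in the variables $(X,z)$. With $\mathcal J=\det D\Psi$, the energy and the squared norm pull back to
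\[
\frac12\iint|u(Y)-u(Y')|^2\,k\bigl(\Psi(Y)-\Psi(Y')\bigr)\mathcal J(Y)\mathcal J(Y')\dd Y\dd Y'
\quad\text{and}\quad\int|u|^2\mathcal J.
\]
Reading $k(Z)$ as $c_{2,s}(Z_1^2+Z_2^2)^{-1-s}$, we see that both forms are holomorphic in $(\gamma,\eps)$.

Let $\mathsf A$ and $\mathsf M$ represent these forms on the complex Hilbert space $\Hs s{Q_j}$ with norm $\Es_s^{1/2}$. Since $\Lambda\|u\|_2^2\le\Es_s[u]$ on this space, pointwise comparison of the integrands gives
\[
\|\mathsf A-1\|+\|\mathsf M-\mathsf M_0\|\le C\rho_j(|\gamma|+|\eps|),
\]
with $C$ independent of $j$. Here $\mathsf M_0$ is compact and self-adjoint, with eigenvalues $1/\nu_k(I\times I,h_j)$. By \eqref{eq:rect}, the first three are at mutual distance at least $c\rho_j$. The perturbation and the spacing thus carry the same factor $\rho_j$. Consequently, on a bidisc independent of $j$, the operator $\mathsf A^{-1}\mathsf M$ has exactly one eigenvalue $1/\mu_k$ within $c\rho_j/3$ of $1/\nu_k(I\times I,h_j)$, for $k=1,2$. These eigenvalues are simple and holomorphic. For real parameters, the min--max principle identifies $\mu_1,\mu_2$ with the first two eigenvalues of the deformed strip.

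The functions $g_j=(\mu_2-\mu_1)/(a_s\rho_j)$ are therefore holomorphic and uniformly bounded. Reflection in $x$ shows that $g_j(\cdot,0)$ is even. For real $\gamma$ and $\eps\ge0$, Lemma~\ref{lem:strip} gives
\[
g_j(\gamma,\eps)\to\gap_\sigma\bigl(I,(2s\Lambda/a_s)(2\gamma x+\eps W)\bigr).
\]
After rescaling the two parameters, Lemma~\ref{lem:vitali} yields $g_j(\gamma_j,\eps_j)\ge g_j(0,0)$ for large $j$. Together with \eqref{eq:stage1}, this proves the proposition.
\end{proof}

\subsection{Dependence on the width}

\begin{lemma}\label{lem:width}
As $h\downarrow0$, uniformly for $0<h'\le h$,
\[
\gap_s(R_{1,h})=(h/h')^{\omega+o(1)}\,\gap_s(R_{1,h'}).
\]
\end{lemma}

\begin{proof}
Write $\nu_k(h)=\nu_k(I\times I,h)$. For $n=1,2$, the sum $N_n=\nu_1+\dots+\nu_n$ is the infimum of $\sum_{i\le n}\mathfrak a_h[u_i]$ over orthonormal families. It is therefore concave in $h^2$. By \eqref{eq:rect}, the concave functions $r\mapsto(N_n(\sqrt r\,h)-n\Lambda)/\rho(h)$ converge to $a_sr^\sigma\sum_{k\le n}\lambda_{k,\sigma}(I,0)$. Hence their one-sided derivatives at $r=1$ converge as well. Since $\nu_2-\nu_1=N_2-2N_1$, the one-sided derivatives of $\log(\nu_2-\nu_1)$ with respect to $\log h$ tend to $2\sigma$. Integrate this locally Lipschitz function and use $\gap_s(R_{1,h})=h^{-2s}(\nu_2-\nu_1)(h)$.
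\end{proof}

\subsection{Optimization over convex domains}

\begin{proof}[\textbf{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}]
\step{Step 1. The upper bound.}
Choose $h\sim\theta$ with $h/(1+h^2)=\theta$. The rectangle $(1+h^2)^{-1/2}R_{1,h}$ has diameter one and area $\theta$. By Lemma~\ref{lem:width},
\[
G_s(\theta)\le(1+h^2)^s\gap_s(R_{1,h})=(1+h^2)^{s+\omega+o(1)}\gap_s(R_{1,\theta}).
\]
Since $s+\omega\le3/2$, the upper bound in \eqref{eq:main} holds for every $s\in(0,1)$ and small $\theta$.

\step{Step 2. The limit of a sequence of counterexamples.}
Set $s_0=t_0-1/2$, with $t_0$ from Theorem~\ref{thm:interval}. If the lower bound in either theorem fails, there are convex domains $\Omega_j$ of diameter one and area $\theta_j\to0$ with
\begin{equation}\label{eq:counter}
\gap_s(\Omega_j)<\Bigl(1+\frac{1-s}7\theta_j^2\Bigr)\gap_s(R_{1,\theta_j}).
\end{equation}
In the case of Theorem~\ref{thm:main} we have $\sigma\in\mathcal T$. In the case of Theorem~\ref{thm:local}, the domains satisfy \eqref{eq:near} with $\delta=\delta_j\to0$.

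Apply Lemma~\ref{lem:compact}. Since $f(w_j)/f(\theta_j)\to H^\omega$, we obtain
\[
H^\omega\,\gap_\sigma(J,V)\le\gap_\sigma(I,0).
\]
If $\sigma\in\mathcal T$, this forces $|J|=1$ and $V=0$. In the second case $\lambda_{1,\sigma}(J,V)\le\lambda_{1,\sigma}(I,0)$, which has the same consequence. Translate so that $J=I$. Then $w_j-\ell_j=o(d_j)$ locally uniformly on $I$, where $d_j=w_j\rho(w_j)$.

\step{Step 3. A circumscribed trapezoid.}
The lower and upper boundary functions of $\Omega_j$ differ from $0$ and $w_j$ by $o(d_j)$, locally uniformly on $I$. By convexity, supporting lines at the two boundary points over $x=0$ have slopes $o(d_j)$. A rotation through an angle $o(d_j)$ and a vertical translation make these lines mirror images in the $x$-axis. Since the diameter is one, a horizontal translation by $o(1)$ then places $\Omega_j$ in $I\times\R$. Now $\Omega_j$ lies in the trapezoid
\[
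T_j=\bigl\{(x,y):x\in I,\ |y|<h_j\bigl(\tfrac12-\rho(h_j)\gamma_jx\bigr)\bigr\},
\qquad h_j=w_j+o(d_j),\quad\gamma_j\to0.
\]
Its boundary touches both long sides of $T_j$ at points whose abscissas tend to $0$. Over compact subsets of $I$ it stays within $o(d_j)$ of these sides. Thus $K_j=\{(x,z):(x,h_jz)\in\Omega_j\}$ satisfies the hypotheses of Proposition~\ref{prop:2d}. For large $j$ we conclude that
\begin{equation}\label{eq:torect}
\gap_s(\Omega_j)\ge\gap_s(R_{1,h_j}).
\end{equation}

\step{Step 4. The area lost at the corners.}
The trapezoid has area $h_j$ and, for large $j$, contains $I\times(-0.49h_j,0.49h_j)$. Let $L(y)$ be the length of the horizontal section of $\Omega_j$ at height $y$. The two diagonals joining endpoints of the sections at heights $y$ and $-y$ have length at most one. Hence, for $0<y<0.49h_j$,
\[
L(y)+L(-y)\le2\sqrt{1-4y^2}\le2-4y^2.
\]
This also holds if one of the sections is empty. Therefore
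\[
h_j-\theta_j\ge\int_0^{0.49h_j}4y^2\dd y\ge0.15\,h_j^3,
\qquad\text{so}\qquad \frac{h_j}{\theta_j}\ge1+0.15\,\theta_j^2.
\]
By \eqref{eq:torect} and Lemma~\ref{lem:width},
\[
\gap_s(\Omega_j)\ge\bigl(1+(0.15\,\omega-o(1))\theta_j^2\bigr)\gap_s(R_{1,\theta_j}).
\]
Since $\omega\ge1-s$ and $0.15>1/7$, this contradicts \eqref{eq:counter}. Both theorems follow; the last assertion of Theorem~\ref{thm:main} is obtained by scaling.
\end{proof}

\end{document}
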